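\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dp}{\Delta_p}
\newcommand{\uH}{\overline H}
\newcommand{\lH}{\underline H}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title[Soda-can domains: a short proof]{A short proof of the classification
of soda-can domains for the $p$-parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{boundary regularity, Perron method, $p$-parabolic equation,
soda-can domain}
\subjclass[2020]{Primary 35K20; Secondary 31B25, 35K92}

\begin{document}

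\begin{abstract}
Avelin and Parviainen determined, for all $p>1$ and $n\ge2$, when the origin
is regular for the $p$-parabolic equation in
\[
  \Theta_{l,\theta}=\{(x,t)\in\R^n\times\R:0<-t<\theta|x|^l<\theta\}.
\]
We give a short proof of the whole classification from the comparison
principle and the pasting lemma. The endpoint $l=p$ is settled for all
$2n/(n+1)\le p<n$ at once by a single subsolution, the extremal of the
Sobolev inequality with an exponentially growing scale parameter. Neither
the critical exponent $p=2n/(n+1)$ nor the heat equation needs separate
treatment, and no barrier family or Wiener criterion is used.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Dirichlet problem for
\begin{equation}\label{eq:pde}
  \partial_tu-\Dp u=0,\qquad
  \Dp u=\operatorname{div}(|\nabla u|^{p-2}\nabla u),\qquad 1<p<\infty,
\end{equation}
in the soda-can domains
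\[
  \Theta_{l,\theta}=\{(x,t)\in\R^n\times\R:0<-t<\theta|x|^l<\theta\},
  \qquad l,\theta>0.
\]
The time sections are annuli whose hole closes at $t=0$. The question is
whether the origin is regular, that is, whether Perron solutions take their
continuous boundary values there.

When $p\ne2$, multiples of solutions are in general not solutions. Regularity
is then equivalent to the existence of a whole family of barriers
\cite[Theorem~3.3]{BBGP15}, and in borderline geometries such a family can be
hard to write down. We show that for soda cans it is enough to find much
cruder comparison functions.

\subsection{Main result}

Put $p_*=2n/(n+1)$. The following theorem is due to Avelin and Parviainen
\cite[Theorem~1.1]{AP26a}. It incorporates earlier cases from
\cite{BBGP15,BB26}, and we prove those as well.

\begin{theorem}[Classification]\label{thm:main}
Suppose that $n\ge2$, $1<p<\infty$ and $l,\theta>0$. Then the origin is a
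regular boundary point of $\Theta_{l,\theta}$ precisely in the following
cases:
\begin{enumerate}
  \item $1<p<p_*$ and $l>p$;
  \item $p_*\le p<n$ and $l\ge p$;
  \item $p\ge n$ and $l$ is arbitrary.
\end{enumerate}
\end{theorem}

Our contribution is the proof of regularity, which is the long part of
\cite{AP26a}. The known proofs of irregularity are already short, and we only
merge them into one computation.

\subsection{Background}

The Perron method for \eqref{eq:pde} was developed by
Kilpel\"ainen--Lindqvist \cite{KL96}. Soda cans appear in
Bj\"orn--Bj\"orn--Gianazza--Parviainen \cite[Proposition~4.2]{BBGP15}, where
regularity is shown for $l>p>2$ and for part of the singular range.
Bj\"orn--Bj\"orn \cite[Propositions~1.2--1.5]{BB26} added regularity for
$l>p$, $p<2$, and for $p>n$, and irregularity in a range containing
$l\le p<p_*$. They also settled $p=2$, by means of the Wiener criterion for
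the heat equation \cite{Lan73,EG82}.

Avelin--Parviainen \cite{AP26a} decided all the other cases. For regularity
they construct four different barrier families, for $l=p\in(2,n]$, for
$l<p=n$ with $n>2$, for $l=p\in(p_*,2)$ and for $l=p=p_*$. The last one
involves iterated logarithms and is verified in three regions separately. In
a later paper \cite{AP26b} they prove a Wiener criterion for $p>p_*$,
$p\ne2$, and recover the classification for $2<p<n$ from it by capacity
estimates. That criterion does not apply at $p=p_*$.

\subsection{Ideas of the proof}

A barrier has to bring an upper bound for the Perron solution all the way down
to the boundary value. We ask only for a definite improvement. If the bound
exceeds the boundary value by $2a$, it should be possible to lower it by some
$c(a)>0$, however small, working in an arbitrarily small neighborhood of the
origin. The best bound then has no excess at all (Lemma~\ref{lem:gain}).

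This is a qualitative form of the classical reduction of oscillation, as in
the growth lemmas of Landis \cite{Lan98}. Related arguments appear, together
with scaling, in work on the tusk condition \cite{EK71,BBP19}, and gains are
accumulated over many scales in the sufficiency proof of \cite{AP26b}.

\head{The endpoint $l=p$.}
For $p<n$ the improvement comes from rescalings of
\begin{equation}\label{eq:bubble}
  V(x,t)=a\bigl(|x|^{p/(p-1)}+e^{K(t+\theta)}\bigr)^{-(n-p)/p}.
\end{equation}
Call the expression in parentheses $z$. For the right $K$, the sign of
$V_t-\Dp V$ is that of $z^{2n/p-n-1}-1$. The geometry of the soda can gives
$z\ge1$, and the exponent is nonpositive exactly when $p\ge p_*$. For $p=n$
the same computation applies with a logarithm in place of the power.

The spatial profile in \eqref{eq:bubble} is the Sobolev extremal of Aubin and
Talenti \cite{Aub76,Tal76}. At $p=p_*$ the function $V$ is an exact solution
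of Barenblatt type with exponential scaling. Solutions of this kind are
familiar in the theory of fast diffusion, cf.\ \cite{BV06,Vaz06}, as is the
use of explicit subsolutions to spread positivity \cite{DiB93}. The point here
is that \eqref{eq:bubble} is a subsolution in the soda can for every
$p\in[p_*,n)$, and that this suffices for regularity.

\head{Organization.}
Section~\ref{sec:prelim} contains the definitions, the standard facts that we
quote, and two formulas. Irregularity is proved in Section~\ref{sec:irr} and
regularity in Section~\ref{sec:reg}, which closes with the proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We use the definitions of \cite{KL96,BBGP15}. Everything recalled here holds
for all $1<p<\infty$, see \cite[Section~2]{BB26}, and for $p=2$ it is the
usual Perron method for the heat equation.

Let $\Theta\subset\R^{n+1}$ be bounded and open. Continuous weak solutions of
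\eqref{eq:pde} are called $p$-parabolic. A lower semicontinuous function
$u:\Theta\to(-\infty,\infty]$, finite on a dense set, is
\emph{$p$-superparabolic} if the following holds in every space-time box
$Q\Subset\Theta$: each $h\in C(\overline Q)$ that is $p$-parabolic in $Q$ and
lies below $u$ on the parabolic boundary of $Q$ lies below $u$ in $Q$. The
negatives of such functions are \emph{$p$-subparabolic}.

For $f\in C(\partial\Theta)$, denote by $\mathcal U_f$ the set of
$p$-superparabolic functions $u$ in $\Theta$ that are bounded below and
satisfy $\liminf_{\zeta\to\xi}u(\zeta)\ge f(\xi)$ at all
$\xi\in\partial\Theta$. Limits are always taken from within $\Theta$. The
upper and lower Perron solutions are
\[
  \uH f=\inf_{u\in\mathcal U_f}u,\qquad
  \lH f=-\uH(-f)=\sup_{-v\in\mathcal U_{-f}}v .
\]
A point $\xi_0\in\partial\Theta$ is \emph{regular} if
$\uH f(\zeta)\to f(\xi_0)$ as $\zeta\to\xi_0$, for all
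$f\in C(\partial\Theta)$. Equivalently, the same holds for $\lH f$.

\begin{proposition}[Comparison, {\cite[Theorem~2.4]{BBGP15}}]\label{prop:comp}
Let $T\in\R$, and let $u$ and $-v$ be $p$-superparabolic and bounded below in
$\Theta$. If $\limsup_{\zeta\to\xi}v(\zeta)\le\liminf_{\zeta\to\xi}u(\zeta)$
for all $\xi\in\partial\Theta\cap\{t<T\}$, then $v\le u$ in
$\Theta\cap\{t<T\}$. In particular, $\lH f\le\uH f$.
\end{proposition}

\begin{proposition}[Pasting, {\cite[Lemma~2.9]{BBGP15}}]\label{prop:paste}
Let $u$ be $p$-superparabolic in $\Theta$ and let $h$ be $p$-superparabolic in
an open set $G\subset\Theta$. If the function equal to $\min\{u,h\}$ in $G$
and to $u$ in $\Theta\setminus G$ is lower semicontinuous, then it is
$p$-superparabolic in $\Theta$.
\end{proposition}

We also recall that continuous weak supersolutions are $p$-superparabolic
\cite[Lemma~3.1]{KL96}, \cite[Lemma~3.5]{KKP10}. Our explicit functions are
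continuous together with their spatial derivatives, have nonzero spatial
gradient, and are locally absolutely continuous in $t$ with locally integrable
time derivative. By integration by parts, such a function $u$ is
$p$-superparabolic if $u_t-\Dp u\ge0$ almost everywhere, and $p$-subparabolic
if the opposite inequality holds.

From now on $\Theta=\Theta_{l,\theta}$, the origin of $\R^{n+1}$ is denoted by
$0$, and
\[
  q=\frac p{p-1},\qquad \kappa=n+1-\frac{2n}p .
\]
Observe that $x\ne0$ in $\Theta$, and that $\kappa\ge0$ if and only if
$p\ge p_*$. For $b,\alpha\ne0$, direct differentiation gives
\begin{equation}\label{eq:power}
  \Dp(b|x|^\alpha)
  =|b\alpha|^{p-2}b\alpha\,\bigl(n-p+(p-1)\alpha\bigr)|x|^{\alpha(p-1)-p}.
\end{equation}
The next identity is the main computation of the paper.

\begin{lemma}\label{lem:identity}
Let $A=A(t)\ge0$ and $z=|x|^q+A(t)$. Let $v=g(z)$, where
$g'(z)=-\mu z^{-n/p}$ with a constant $\mu>0$. Wherever $x\ne0$ and $A'$
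exists,
\begin{equation}\label{eq:identity}
  v_t-\Dp v=\mu z^{-n/p}\bigl(nq^{p-1}\mu^{p-2}Az^{-\kappa}-A'\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla v=-\mu qz^{-n/p}|x|^{q-2}x$. Since $(q-1)(p-1)=1$, it follows
that $|\nabla v|^{p-2}\nabla v=-(\mu q)^{p-1}z^{-n/q}x$. Moreover,
\[
  \operatorname{div}(z^{-n/q}x)=nz^{-n/q}-n|x|^qz^{-n/q-1}=nAz^{-n/q-1}.
\]
It remains to note that $v_t=-\mu z^{-n/p}A'$ and $n/q+1=n/p+\kappa$.
\end{proof}

\section{Irregularity when $p<n$}\label{sec:irr}

The function $\Phi$ below comes from \cite{BB26}, and the idea of subtracting
a power of $-t$ from it comes from \cite[Section~3.1]{AP26a}. We keep
$\theta$ general, so that $p=2$ is included.

\begin{theorem}[The irregular cases]\label{thm:irr}
If $l<p<n$, or if $l=p<p_*$, then the origin is irregular.
\end{theorem}

\begin{proof}
Let $R=(-t/\theta)^{1/l}$ be the radius of the hole, so that
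$\Theta=\{t<0,\ R<|x|<1\}$. For $\eps,\gamma,\sigma>0$ and $L\ge0$, consider
the bounded function
\[
  u=\eps\Phi-LR^\sigma,\qquad \Phi=(R/|x|)^\gamma .
\]
Put $\nu=p-1+p/\gamma$ and $B=l\theta\gamma^{p-1}(n-p-(p-1)\gamma)$. Using
\eqref{eq:power}, $|x|^{-p}=R^{-p}\Phi^{p/\gamma}$ and $-t=\theta R^l$, we get
\begin{equation}\label{eq:residual}
  l(-t)(u_t-\Dp u)
  =L\sigma R^\sigma-\eps\gamma\Phi+\eps^{p-1}BR^{l-p}\Phi^\nu .
\end{equation}

If $l<p<n$, take $\eps=1$, take $\gamma$ so small that $B>0$ and $\nu>1$, and
let $\sigma=(p-l)/(\nu-1)$. In terms of $y=R^{-\sigma}\Phi$, the right-hand
side of \eqref{eq:residual} equals $R^\sigma(L\sigma-\gamma y+By^\nu)$. For
large $L$ this is nonnegative for all $y\ge0$.

If $l=p<p_*$, take $L=0$, $\sigma=1$ and $\gamma=p/(2-p)$. Then $\nu=1$, and
$B>0$ because $n-p-(p-1)\gamma=n-\gamma>0$. The right-hand side of
\eqref{eq:residual} vanishes for $\eps^{2-p}=B/\gamma$.

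In both cases $u$ is $p$-superparabolic. Let
$f=\eps(1-|x|)-LR^\sigma\in C(\partial\Theta)$. At a boundary point with $t<0$
we have $|x|=R$ or $|x|=1$, and $u$ extends continuously to it with $u\ge f$.
Proposition~\ref{prop:comp} with $T=0$ therefore gives $\lH f\le u$ in
$\Theta$. But $u(x,t)\to0$ as $t\uparrow0$ for each fixed $x$ with $0<|x|<1$.
Hence
\[
  \liminf_{\zeta\to0}\lH f(\zeta)\le0<\eps=f(0). \qedhere
\]
\end{proof}

\section{Regularity}\label{sec:reg}

\subsection{A sufficient condition}

It is essential in the following lemma that $c$ does not depend on $\delta$.
The way in which it depends on $a$ is irrelevant.

\begin{lemma}[A fixed gain suffices]\label{lem:gain}
Assume that for every $a>0$ there is $c>0$ with the following property. For
every $\delta\in(0,1)$ there is $v\in C(\overline\Theta)$, $p$-subparabolic in
$\Theta$, such that
\begin{equation}\label{eq:gain}
  v\le a\ \text{ in }\Theta,\qquad
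  v\le0\ \text{ in }\Theta\cap\{|x|=\delta\},\qquad
  v(0)\ge c .
\end{equation}
Then the origin is regular.
\end{lemma}

\begin{proof}
Let $f\in C(\partial\Theta)$ and
\[
  m=\inf_{u\in\mathcal U_f}\ \limsup_{\zeta\to0}u(\zeta)\le\max f .
\]
We claim that $m\le f(0)$. If not, put $a=(m-f(0))/2>0$, take the
corresponding $c$, and let $M=m+c/2$. Choose $u\in\mathcal U_f$ with
$\limsup_{\zeta\to0}u(\zeta)<M$. The sets
$\overline\Theta\cap\{|x|\le\delta\}$ shrink to the origin as
$\delta\to0$, so we can fix $\delta\in(0,1)$ with
\[
  u<M\ \text{ in }\Theta\cap\{|x|\le\delta\},\qquad
  f\le m-a\ \text{ on }\partial\Theta\cap\{|x|\le\delta\}.
\]
With $v$ as in \eqref{eq:gain}, define
\[
  w=\begin{cases}
    \min\{u,M-v\}&\text{in }\Theta\cap\{|x|<\delta\},\\
    u&\text{in }\Theta\cap\{|x|\ge\delta\}.
  \end{cases}
\]
On $\Theta\cap\{|x|=\delta\}$ we have $M-v\ge M>u$. Thus $w$ is lower
semicontinuous, and it is $p$-superparabolic by Proposition~\ref{prop:paste}.
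It is bounded below, and $M-v\ge m-a\ge f$ on
$\partial\Theta\cap\{|x|\le\delta\}$. Hence $w\in\mathcal U_f$. However,
\[
  \limsup_{\zeta\to0}w(\zeta)\le M-c<m,
\]
contrary to the definition of $m$. This proves the claim.

It follows that $\limsup_{\zeta\to0}\uH f(\zeta)\le f(0)$. Applying this to
$-f$ and using $\uH f\ge\lH f=-\uH(-f)$, we also obtain
$\liminf_{\zeta\to0}\uH f(\zeta)\ge f(0)$.
\end{proof}

In the three proofs that follow, $a>0$ and $\delta\in(0,1)$ are given, and we
exhibit $v$ satisfying \eqref{eq:gain} with $c$ independent of $\delta$.

\subsection{Regularity for $l\ge p$, $p_*\le p<n$}

\begin{theorem}[The endpoint]\label{thm:endpoint}
If $p_*\le p<n$ and $l\ge p$, then the origin is regular.
\end{theorem}

\begin{proof}
Since $l\ge p$, the domain $\Theta$ is contained in
$D=\{(x,t):0<-t<\theta|x|^p\}$. Put
\[
  \beta=\frac np-1>0,\qquad K=nq^{p-1}(a\beta)^{p-2},\qquad
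  A(t)=e^{K(t+\theta)},
\]
and let $V=az^{-\beta}$, where $z=|x|^q+A(t)$. At each point of $\overline D$
we have $|x|\ge1$ or $t\ge-\theta$, and in either case $z\ge1$. So $V\le a$ on
$\overline D$. Since $\kappa\ge0$, Lemma~\ref{lem:identity} with $\mu=a\beta$
gives
\[
  V_t-\Dp V=\mu z^{-n/p}KA\,(z^{-\kappa}-1)\le0\qquad\text{in }D.
\]
Let $c=V(0)/2>0$. Both $D$ and the equation are invariant under
$(x,t)\mapsto(\lambda x,\lambda^pt)$ for $\lambda>0$. Hence
\[
  v(x,t)=V(\lambda x,\lambda^pt)-c
\]
is $p$-subparabolic in $\Theta$, with $v\le a$ and $v(0)=c$. Where
$|x|=\delta$ we have $v\le a(\lambda\delta)^{-q\beta}-c$, which is negative for
large $\lambda$. Now Lemma~\ref{lem:gain} applies.
\end{proof}

\subsection{Regularity for $p\ge n$}

\begin{theorem}[Large exponents]\label{thm:large}
If $p\ge n$, then the origin is regular for every $l>0$.
\end{theorem}

\begin{proof}
If $p>n$, then $v=a-a(|x|/\delta)^{(p-n)/(p-1)}$ is a stationary solution by
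\eqref{eq:power}, and it satisfies \eqref{eq:gain} with $c=a$.

Let $p=n$, so that $\kappa=n-1$. Put $K=(n-1)nq^{n-1}\ge1$ and $N=1+q/l$. For
$\tau\in(0,1)$, define
\[
  A(t)=\bigl(K(t+2\tau)_+\bigr)^{1/(n-1)},\qquad
  \mu=\frac a{N\log(1/\tau)},\qquad
  v=\mu\log\frac{\delta^q}z,
\]
where again $z=|x|^q+A(t)$. We take $\tau$ so small that $\mu\le1$. For
$t<-2\tau$ the right-hand side of \eqref{eq:identity} vanishes. For $t>-2\tau$
it is nonpositive, because $z\ge A$ gives
\[
  nq^{n-1}\mu^{n-2}Az^{1-n}\le nq^{n-1}A^{2-n}=A'.
\]
As $A$ is locally absolutely continuous, $v$ is $p$-subparabolic in $\Theta$.

On $\overline\Theta$ we have $z\ge A\ge\tau$ if $t\ge-\tau$, and
$z\ge|x|^q\ge(\tau/\theta)^{q/l}$ if $t<-\tau$. For small $\tau$ this gives
$z\ge\tau^N$, so $v$ is continuous on $\overline\Theta$ and $v\le a$. Clearly
$v\le0$ where $|x|=\delta$. Finally,
\[
  v(0)=\frac a{N\log(1/\tau)}
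  \Bigl(q\log\delta+\frac1{n-1}\log\frac1{2K\tau}\Bigr)
  \longrightarrow\frac a{N(n-1)}\qquad\text{as }\tau\to0 .
\]
Thus \eqref{eq:gain} holds with $c=a/(Nn)$ once $\tau$ is small enough.
\end{proof}

\subsection{Regularity for $l>p$}

Here we need only the well-known solution $|x|^q+nq^{p-1}t$, a rescaling of
which also appears as a barrier in \cite[Section~3.2]{AP26a}.

\begin{theorem}[Above the endpoint]\label{thm:above}
If $l>p$, then the origin is regular.
\end{theorem}

\begin{proof}
For $0<r\le\delta$, the function
\[
  h=\frac a2-a\Bigl(\frac{|x|}r\Bigr)^q-n(aq)^{p-1}\frac t{r^p}
\]
solves \eqref{eq:pde}, by \eqref{eq:power}. On
$\overline\Theta\cap\{|x|\le r\}$ we have $|t|/r^p\le\theta r^{l-p}$. So for
small $r$ the last term of $h$ is at most $a/2$ in absolute value there, and
$h\le a-a(|x|/r)^q$. Let $v=\max\{h,0\}$ for $|x|<r$ and $v=0$ for $|x|\ge r$.
Then $v\in C(\overline\Theta)$, and $v$ is $p$-subparabolic by
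Proposition~\ref{prop:paste} applied to $0$ and $-h$. It satisfies
\eqref{eq:gain} with $c=a/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The origin is regular in cases (1), (2) and (3) by Theorems~\ref{thm:above},
\ref{thm:endpoint} and~\ref{thm:large}, respectively. Since $p_*<2\le n$, all
other parameters satisfy $l<p<n$ or $l=p<p_*$, and then the origin is irregular
by Theorem~\ref{thm:irr}.
\end{proof}

\begin{remark}
Avelin and Parviainen also show that for $p>2$ the origin always has a single
barrier \cite[Theorem~1.2]{AP26a}. Together with Theorem~\ref{thm:irr}, this
shows that one barrier does not imply regularity when $2<p<n$. For
completeness, here is their construction in condensed form. Let
$\alpha=p/(p-2)$ and $w=\eps|x|^\alpha(2\theta|x|^l+t)$. In $\Theta$ this
function lies between $\eps\theta|x|^{\alpha+l}$ and twice that quantity, so it
is positive on $\overline\Theta\setminus\{0\}$ and tends to zero at the origin.
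With constants $C$ independent of $\eps$, we have
$|\nabla w|\le C\eps|x|^{\alpha-1}$ and $|D^2w|\le C\eps|x|^{\alpha-2}$. Hence,
for small $\eps>0$,
\[
  \Dp w\le C\eps^{p-1}|x|^{\alpha(p-1)-p}=C\eps^{p-1}|x|^\alpha
  \le\eps|x|^\alpha=w_t .
\]
\end{remark}

\end{document}
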